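# Distance Logics of Compact Metric Spaces via Baire Category and Higman's Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic of metric and topology of Wolter and Zakharyaschev has modalities for closure, "somewhere", "at distance $<a$" and "at distance $\le a$". Over all metric spaces it has been known since 2005 to be axiomatizable and ExpTime-complete. We solve the axiomatization and decision problems for compact metric spaces and for continua. Two principles have to be added for compact spaces: a law exchanging closure with distance, and a scheme expressing the Baire category theorem, which cannot be replaced by finitely many axioms. Continua require only the usual connectedness axiom in addition. Both logics are decidable and complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$, even with a single distance modality. The proofs characterize satisfiability by a greatest fixpoint in the lattice of subword-closed languages.

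## 1 Introduction

Modal logic has served as a language for space since McKinsey and Tarski [12] interpreted the diamond as topological closure. This interpretation is qualitative: it can express that a point touches a region, but not how far away the region is. Distance logics [11] supply quantitative modalities, such as "at distance at most $a$ from some point satisfying $\varphi$".

Wolter and Zakharyaschev [16] combined the two kinds of operators. They axiomatized the logic of all metric spaces in the combined language and showed that it is ExpTime-complete. Much less is known for restricted classes of spaces. The problem of axiomatizing connected spaces goes back to [10, 16], and Harding and Shapirovsky [7] recently solved it for the language with a single strict distance modality. For compact spaces, connected or not, to our knowledge neither an axiomatization nor a decision procedure for the full language was known.

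Compactness is visible in this language because the distance from a point to a non-empty closed set is attained. Hence the modality "at distance at most $a$" maps closed sets to closed sets. It therefore carries arbitrarily deep nestings of limits from one part of a space to another. It also preserves $F_\sigma$ sets, so the Baire category theorem yields further valid formulas.

Our *first* contribution is to show that these two effects account for the whole logic. A closedness axiom and a Baire scheme axiomatize the compact metric spaces, and equally the spaces whose closed balls are compact (Theorem 4.7). The scheme cannot be replaced by finitely many axioms (Proposition 4.2). Our *second* contribution is an axiomatization of the compact connected spaces (Theorem 5.3). Our *final* contribution is the exact complexity of both logics: they are decidable and $\mathbf F_{\omega^\omega}$-complete (Theorem 6.3). Restricting to compact spaces thus turns an ExpTime problem into one that is not even multiply recursive.

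All proofs are given in the appendix.

## 2 Preliminaries

### Spaces and Formulas

All spaces are non-empty. A metric space is *proper* if its closed balls are compact. A *continuum* is a compact connected metric space. Formulas are generated by

$$\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\mathsf C\varphi\mid\exists\varphi\mid\Diamond_{<a}\varphi\mid\Diamond_{\le a}\varphi\qquad(a\in\mathbb Q_{>0}).$$

The duals of the four diamonds are $\mathsf I,\forall,\Box_{<a},\Box_{\le a}$. In a metric space $(X,d)$, variables denote arbitrary subsets and $\mathsf C$ denotes closure. The formula $\exists\varphi$ holds at $x$ iff $\varphi$ holds somewhere. The formula $\Diamond_{<a}\varphi$ (resp. $\Diamond_{\le a}\varphi$) holds at $x$ iff $\varphi$ holds at some $y$ with $d(x,y)<a$ (resp. $d(x,y)\le a$).

### The Base Logic

Let $\mathsf{MT}$ be the normal modal logic with the following axioms, a variant of those in [16]. They are valid in every metric space.

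- **(A1)** S4 for $\mathsf C$, S5 for $\exists$, and $Dp\to\exists p$ for every diamond $D$.
- **(A2)** $p\to\Box_{<a}\Diamond_{<a}p$ and $p\to\Box_{\le a}\Diamond_{\le a}p$.
- **(A3)** $\mathsf Cp\to\Diamond_{<a}p$, $\ \Diamond_{<a}p\to\Diamond_{\le a}p$, and $\Diamond_{\le a}p\to\Diamond_{<b}p$ for $a<b$.
- **(A4)** $\Diamond_{\le a}\Diamond_{\le b}p\to\Diamond_{\le a+b}p$ and $\Diamond_{\le a}\Diamond_{<b}p\vee\Diamond_{<a}\Diamond_{\le b}p\to\Diamond_{<a+b}p$.
- **(A5)** $\Diamond_{<a}p\to\mathsf I\Diamond_{<a}p$ and $\Diamond_{<a}\mathsf Cp\to\Diamond_{<a}p$.

### Words and Complexity

A *subword* is a not necessarily contiguous subsequence. A sequence of words is *bad* if none of them is a subword of a later one. By Higman's lemma [8], bad sequences over a finite alphabet are finite.

The class $\mathbf F_{\omega^\omega}$ consists of the problems decidable in time $F_{\omega^\omega}(f(n))$ for some multiply recursive $f$, where $(F_\alpha)$ is the fast-growing hierarchy [13]. It is closed under complement. We use two known results.

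**Fact 2.1** ([14, Section 5], [13, Section 4]). *Fix a strictly increasing elementary function $G$ with $G(x)>x$, and let $h(x)=xG(x)$. A bad sequence $w_0,w_1,\dots$ over $p\ge2$ letters with $|w_i|<G^i(n)$ has length at most $h_{\omega^{\omega^{p-1}}}((p-1)n)$, where $(h_\alpha)$ is the length hierarchy over $h$. If $p$ and $n$ are elementary in the input size, then a problem decidable in time primitive recursive in this bound and the input size belongs to $\mathbf F_{\omega^\omega}$.*

A *lossy channel system* is a finite automaton with one FIFO channel, from which messages may disappear at any time. A transition writes a message ($!m$), reads one ($?m$) or does nothing.

**Fact 2.2** ([3]; see also [13]). *It is $\mathbf F_{\omega^\omega}$-hard to decide whether a lossy channel system, started in a state $q_0$ with the empty channel, can reach a given state $q_f$.*

## 3 General Framework

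Fix a formula $\varphi$ and let $\mathrm{Sub}$ be its set of subformulas. Multiplying all parameters by a positive rational affects neither provability nor satisfiability in the classes we consider. We therefore assume that the parameters of $\varphi$ lie in $\{1,\dots,N\}$ with $N\ge1$. The letter $k$ always ranges over this set.

We first discretize the distance to a region. For $\psi\in\mathrm{Sub}$ put

$$\delta_0\psi=\psi,\quad\delta_1\psi=\mathsf C\psi,\quad\delta_{3k-1}\psi=\Diamond_{<k}\psi,\quad\delta_{3k}\psi=\Diamond_{\le k}\psi,\quad\delta_{3k+1}\psi=\Diamond_{\le k}\mathsf C\psi.$$

By (A1), (A3) and (A5), each $\delta_i\psi$ provably implies the next. A type records the first one that holds, with the value $3N+2$ if none does.

**Definition 3.1 (Types).** A *type* is a map $t\colon\mathrm{Sub}\to\{0,\dots,3N+2\}$ such that, writing $t\models\psi$ for $t(\psi)=0$:

- $\models$ respects the Boolean connectives on $\mathrm{Sub}$;
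- whenever $\delta_i\psi\in\mathrm{Sub}$, we have $t\models\delta_i\psi$ iff $t(\psi)\le i$.

Let $T$ be the finite set of types and let $c(t)=\{\psi\mid t(\psi)\le1\}$. We define three relations on $T$, where each condition is required for all $\psi\in\mathrm{Sub}$.

- $s\preceq t$ iff $c(t)\subseteq c(s)$ and, for all $k$, $s(\psi)<3k$ implies $t(\psi)<3k$.
- $s\sim_kt$ iff $|s(\psi)-t(\psi)|\le3k$.
- $s\approx_kt$ iff, for $0\le j\le N-k$, $t(\psi)\le3j+1$ implies $s(\psi)<3(j+k)$, and the same holds with $s$ and $t$ exchanged.

The *demands* of $s$ are the pairs

$$(k,\{t\mid t\models\psi\})\ \text{ for }s(\psi)\le3k,\qquad(k,\{t\mid t\models\psi,\ s\approx_kt\})\ \text{ for }s(\psi)<3k.$$

A set $T'\subseteq T$ is *adequate* if some member satisfies $\varphi$ and, for all $t\in T'$ and $\exists\psi\in\mathrm{Sub}$, we have $t\models\exists\psi$ iff some member of $T'$ satisfies $\psi$.

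Intuitively, the preorder $s\preceq t$ allows a point of type $s$ to be a limit of points of type $t$. The relations $\sim_k$ and $\approx_k$ allow distances $\le k$ and $<k$, respectively.

**Definition 3.2 (Labelled spaces).** A *labelled space* consists of a compact metrizable space $X$, closed symmetric relations $R_1,\dots,R_N$ on $X$, and a map $\lambda\colon X\to T$ with adequate image. Writing $X_\psi=\{x\mid\lambda x\models\psi\}$, we require:

- **(L1)** $\{x\mid t\preceq\lambda x\}$ is open for each $t\in T$.
- **(L2)** If $\psi\in c(\lambda x)$, then $x$ lies in the closure of $X_\psi$.
- **(L3)** If $x\,R_k\,y$, then $\lambda x\sim_k\lambda y$.
- **(L4)** For each demand $(k,P)$ of $\lambda x$ there is $y$ with $x\,R_k\,y$ and $\lambda y\in P$.

No triangle inequality is imposed on the $R_k$. A suitable metric can nevertheless be recovered.

**Theorem 3.3.** *Every labelled space carries a metric inducing its topology and a valuation under which each $\psi\in\mathrm{Sub}$ denotes $X_\psi$. In particular, $\varphi$ is satisfiable in it.*

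We next describe labelled spaces by sets of words. A *letter* is a pair $(g,A)$ with $g\in A\subseteq T$. We call $g$ its *generic type* and the elements of $A$ its types. A type $t$ is identified with the letter $(t,\{t\})$.

The letter $(g,A)$ stands for a closed set in which every type of $A$ occurs densely, while all but countably many points have type $g$. A word $\gamma_1\dots\gamma_n$ stands for a set of kind $\gamma_1$ whose points are limits of sets of kind $\gamma_2$, and so on.

A word $\gamma_1\dots\gamma_n$ is *monotone* if $s\preceq t$ whenever $s$ is a type of $\gamma_i$, $t$ is a type of $\gamma_j$ and $i\le j$. All types of the last letter of a non-empty monotone word $w$ have the same value under $c$, which we denote by $c(w)$. We write $(g,A)\to_k(g',A')$ if there is a map $f\colon A\to A'$ with $f(g)=g'$ and $t\sim_kf(t)$ for all $t\in A$.

**Definition 3.4 (Certificates).** A subword-closed set $W$ of monotone words is *supported* if every non-empty $w=\gamma_1\dots\gamma_n\in W$, with $\gamma_n=(g,A)$, satisfies:

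- **(W1)** $wt\in W$ for all $t\in A$.
- **(W2)** There is a letter $\gamma$ with $w\gamma\in W$ and $c(w\gamma)=c(w)$ such that each $\psi\in c(w)$ is satisfied by a type of $\gamma$, or by a type $t$ with $w\gamma t\in W$ and $c(t)\subsetneq c(w)$.
- **(W3)** For each demand $(k,P)$ of $g$ there is $\gamma_1'\dots\gamma_n'\in W$ such that $\gamma_i\to_k\gamma_i'$ for all $i$ and the generic type of $\gamma_n'$ lies in $P$.

Let $T_W$ be the set of types that belong to $W$ as one-letter words. A *certificate* for $\varphi$ is a supported set $W$ such that $T_W$ is adequate.

By (W1) and closure under subwords, every type occurring in a word of a supported set $W$ lies in $T_W$.

In both cases below we proceed in the same way. A consistent formula has a certificate, a certificate yields a labelled space, and Theorem 3.3 provides the metric. The greatest supported set over a given set of types is then computed by fixpoint iteration.

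## 4 Compact Case

### 4.1 Axioms

The *$\sigma$-formulas* are given by the following grammar, in which $\psi$ is an arbitrary formula:

$$\sigma::=\mathsf C\psi\mid\mathsf I\psi\mid\sigma\wedge\sigma\mid\sigma\vee\sigma\mid\Diamond_{\le a}\sigma.$$

The logic $\mathsf{MTK}$ extends $\mathsf{MT}$ by

$$\mathsf C\Diamond_{\le a}p\to\Diamond_{\le a}\mathsf Cp,\tag{Cl}$$

$$\neg\Big(\kappa\wedge\mathsf I\Big(\kappa\to\Big(\bigvee_{i=1}^n\sigma_i\Big)\wedge\bigwedge_{i=1}^n\mathsf C(\kappa\wedge\neg\sigma_i)\Big)\Big),\tag{Baire}$$

where $\kappa$ has the form $\mathsf C\chi$ and the $\sigma_i$ are $\sigma$-formulas. In proper spaces, $\sigma$-formulas denote $F_\sigma$ sets. The scheme says that a non-empty open part of a closed set is not covered by finitely many such sets, each with dense complement in it.

**Proposition 4.1.** *$\mathsf{MTK}$ is sound for proper metric spaces.*

Infinitely many instances of the scheme are needed, even if only the distance $1$ is mentioned.

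**Proposition 4.2.** *For every finite set $\Phi$ of theorems of $\mathsf{MTK}$, some instance of (Baire) whose only distance modality is $\Diamond_{\le1}$ is unprovable in $\mathsf{MT}+(\mathrm{Cl})+\Phi$.*

### 4.2 From Consistency to Certificates

Let $\varphi$ be consistent with a normal extension of $\mathsf{MTK}$. In the canonical model of that extension [2], let $\Omega$ be the $\exists$-equivalence class of a maximal consistent set containing $\varphi$. By (A1), $\Omega$ is closed under all canonical relations.

We write $\le$ and $R_k$ for the canonical relations of $\mathsf C$ and $\Diamond_{\le k}$. We write $\xi\sqsubseteq\eta$ if every $\sigma$-formula in $\xi$ belongs to $\eta$. Since all formulas $\mathsf C\psi$ and $\mathsf I\psi$ are $\sigma$-formulas, $\xi\sqsubseteq\eta$ implies $\xi\le\eta\le\xi$.

The first two parts of the next lemma move chains and letters along $R_k$. The third provides generic points.

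**Lemma 4.3.** *The following hold in $\Omega$.*

1. *If $\xi\le\eta$ and $\eta\,R_k\,\eta'$, then there is $\xi'$ with $\xi\,R_k\,\xi'$ and $\xi'\le\eta'$.*
2. *If $\xi\sqsubseteq\eta$ and $\xi\,R_k\,\xi'$, then there is $\eta'$ with $\eta\,R_k\,\eta'$ and $\xi'\sqsubseteq\eta'$.*
3. *If $\kappa=\mathsf C\chi\in\xi$, then there is $\zeta\ge\xi$ with $\kappa\in\zeta$ such that $\zeta\sqsubseteq\eta$ for all $\eta\ge\zeta$ with $\kappa\in\eta$.*

Let $\mathrm{tp}(\xi)$ be the type that maps $\psi$ to the least $i$ with $\delta_i\psi\in\xi$, or to $3N+2$ if there is none. A letter $(g,A)$ *occurs at* $\xi$ if $g=\mathrm{tp}(\xi)$ and $A\subseteq\{\mathrm{tp}(\eta)\mid\xi\sqsubseteq\eta\}$. Let $W_\Omega$ be the set of words $\gamma_1\dots\gamma_n$ for which there is a chain $\xi_1\le\dots\le\xi_n$ in $\Omega$ with each $\gamma_i$ occurring at $\xi_i$.

**Proposition 4.4.** *$W_\Omega$ is a certificate for $\varphi$.*

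### 4.3 From Certificates to Spaces

Let $W$ be a certificate. A set $S\subseteq W$ of non-empty words is *saturated* if, for all $u\in S$ and $\psi\in c(u)$, there is $v\in S$ with prefix $u$ whose last letter has a type satisfying $\psi$. A *tree* is a finite non-empty set of non-empty words that share their first letter and that is closed under non-empty prefixes.

**Lemma 4.5.** *Every non-empty word of $W$ belongs to a saturated tree.*

Each saturated tree is realized as a compact space of sequences. Condition (W3) links these spaces by closed relations, and finitely many points at infinity make their union compact.

**Proposition 4.6.** *There is a labelled space with set of labels $T_W$. Moreover, for all types $s,t$ with $st\in W$, it contains a point labelled $s$ in the closure of the points labelled $t$.*

Combining Propositions 4.1, 4.4 and 4.6 with Theorem 3.3 gives the main result of this section.

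**Theorem 4.7.** *The following are equivalent:*

1. *$\varphi$ is satisfiable in a compact metric space;*
2. *$\varphi$ is satisfiable in a proper metric space;*
3. *$\varphi$ is consistent with $\mathsf{MTK}$;*
4. *$\varphi$ has a certificate.*

## 5 Compact Connected Case

Let $\mathsf{MTKC}$ extend $\mathsf{MTK}$ by Shehtman's axiom [15], which is valid in connected spaces:

$$\exists p\wedge\exists\neg p\to\exists(\mathsf Cp\wedge\mathsf C\neg p).\tag{Con}$$

A certificate $W$ is *connected* if the undirected graph on $T_W$ with the edges $\{s,t\}$ for $st\in W$ is connected.

**Lemma 5.1.** *If $\Omega$ is formed in the canonical model of $\mathsf{MTKC}$, then $W_\Omega$ is connected.*

For a connected certificate, the space $X$ of Proposition 4.6 has no clopen set other than $\emptyset$ and $X$ that is a union of label classes. This is enough to obtain a connected space by identifying equally labelled points of $X\times[0,1]$.

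**Proposition 5.2.** *Suppose that in a labelled space $X$ the only clopen unions of label classes are $\emptyset$ and $X$. Then there is a connected labelled space.*

With soundness and Theorem 3.3 we obtain the analogue of Theorem 4.7.

**Theorem 5.3.** *The following are equivalent:*

1. *$\varphi$ is satisfiable in a continuum;*
2. *$\varphi$ is satisfiable in a connected proper metric space;*
3. *$\varphi$ is consistent with $\mathsf{MTKC}$;*
4. *$\varphi$ has a connected certificate.*

## 6 Complexity

Conditions (W1)–(W3) are monotone in $W$, and they define regular languages when $W$ is regular. We can therefore repeatedly delete the words that violate them, along with their superwords. Higman's lemma guarantees termination.

**Proposition 6.1.** *The existence of a certificate, and of a connected certificate, is decidable in $\mathbf F_{\omega^\omega}$.*

For the lower bound we store the content of a channel as a nesting of limits. Axiom (Cl) copies the entire content along one step of length at most $1$.

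**Proposition 6.2.** *Unreachability in lossy channel systems reduces in polynomial time to satisfiability over compact metric spaces, and to satisfiability over continua. Only the diamonds $\mathsf C$, $\exists$ and $\Diamond_{\le1}$ are needed.*

Together with Theorems 4.7 and 5.3 and Fact 2.2, these propositions determine the complexity.

**Theorem 6.3.** *Satisfiability over compact metric spaces and satisfiability over continua are $\mathbf F_{\omega^\omega}$-complete.*

## 7 Concluding Remarks, Related and Future Work

We axiomatized the logic of metric and topology over compact spaces and over continua, and determined its complexity in both cases. The language cannot distinguish compact from proper spaces, and everything it can detect about either class follows from (Cl) and (Baire).

### Related work

The closest results are those of Wolter and Zakharyaschev [16] for all metric spaces and of Harding and Shapirovsky [7] for connected spaces. The language of [7] lacks $\Diamond_{\le a}$, the operator on which both of our additional principles depend. Forming a metric from paths with jumps is also a technique of [7]. In Theorem 3.3 we use compactness to decide how much each jump may be shortened, which accommodates several strict and non-strict parameters at once. Lemma 5.1 is the standard argument for the connectedness of a filtration [15, 7].

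Well-quasi-orders and encodings of channel contents along transitive relations were used for expanding products by Gabelaia et al. [6] and for dynamic topological logic by Konev et al. [9]. Our reduction adapts that idea, with (Cl) playing the part of continuity. The fixpoint computation follows the pattern of the backward algorithm of Abdulla and Jonsson [1].

Fernández-Duque [4] used Baire category to separate the dynamic topological logic of complete metric spaces from that of all spaces. Lemma 4.3(3) strengthens the maximal point technique of Fine [5] by finding a generic point inside a maximal cluster.

### Future work

Our results do not cover connected spaces that are not proper. The metrics we construct are generally not geodesic, and we leave open whether the logic of compact geodesic spaces is decidable. It would also be useful to find fragments that contain $\mathsf C$ and $\Diamond_{\le a}$ and have elementary complexity over compact spaces.

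## A Proofs for Section 3 (General Framework)

**Proof of Theorem 3.3.** Let $e$ be a metric inducing the topology of $X$. By (L1), the sets

$$F_{\psi,k}=\{x\mid\lambda x(\psi)\ge3k\},\qquad H_\psi=\{x\mid\lambda x(\psi)\le1\}$$

are closed. By (L2), $H_\psi$ is the closure of $X_\psi$.

*Routes.* A *jump* is a triple $(u,k,v)$ with $u\,R_k\,v$. A *route* from $x$ to $y$ consists of these endpoints and a sequence of $n\ge0$ jumps $(u_i,k_i,v_i)$. Its *weight* is $\sum_ik_i$. Its *gap* is $\sum_{i=0}^ne(v_i,u_{i+1})$, where $v_0=x$ and $u_{n+1}=y$.

A route is *$(\psi,k)$-critical* if it leads from $F_{\psi,k}$ to $H_\psi$ and has weight at most $k$. The critical routes form a compact space, namely a finite disjoint union of closed subsets of powers of $X$. The gap is continuous on this space.

Consider a $(\psi,k)$-critical route from $x$ with gap $0$ and weight $m$. By (L3), $3k\le\lambda x(\psi)\le3m+1$, so $m=k$.

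Moreover, none of its jumps satisfies $\lambda u_i\approx_{k_i}\lambda v_i$. Otherwise, let $j$ be the total weight of the later jumps. Then $\lambda v_i(\psi)\le3j+1$, so $\lambda u_i(\psi)<3(j+k_i)$. Applying (L3) to the earlier jumps gives $\lambda x(\psi)<3k$, a contradiction.

*The metric.* By compactness, the gaps of $(\psi,k)$-critical routes of weight less than $k$ are bounded away from $0$. Rescale $e$ so that all these gaps, for all $\psi$ and $k$, are at least $N+1$.

For a jump $J=(u,k,v)$, let $\mu(J)\in[0,\infty]$ be the infimum of the gaps of the critical routes that use $J$ or its reverse. These routes form a compact set. Hence $\mu(J)>0$ whenever $\lambda u\approx_k\lambda v$. Give $J$ the length

$$k-\frac{\min\{1,\mu(J)\}}{2N+2}.$$

The length of a route is its gap plus the lengths of its jumps. Let $d(x,y)$ be the infimum of the lengths of the routes from $x$ to $y$.

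Reversal and concatenation of routes show that $d$ is a pseudometric. Every jump has length at least $\frac12$, so $\min\{d,\frac12\}=\min\{e,\frac12\}$. Thus $d$ is a metric inducing the given topology. By construction:

(a) If $x\,R_k\,y$, then $d(x,y)\le k$. If also $\lambda x\approx_k\lambda y$, then $d(x,y)<k$.

*Lower bounds on distances.* Let $x\in F_{\psi,k}$ and $y\in X_\psi$. Consider a route from $x$ to $y$ with weight $m$ and gap $\varepsilon$.

- If $m<k$, its length is at least $\varepsilon\ge N+1$.
- If $m>k$, its length is at least $(k+1)\big(1-\frac1{2N+2}\big)\ge k+\frac12$.
- If $m=k$, it is critical, so each of its at most $N$ jumps has $\mu\le\varepsilon$. Its length is therefore at least $k+\varepsilon/2$.

Hence $d(x,y)\ge k$. If $d(x,y)=k$, there are routes of weight $k$ from $x$ to $y$ with arbitrarily small gap. By compactness there is one with gap $0$, and (L3) gives $\lambda x(\psi)\le3k$. Consequently, for all $x\in X$ and $y\in X_\psi$:

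(b) If $d(x,y)<k$, then $\lambda x(\psi)<3k$. If $d(x,y)\le k$, then $\lambda x(\psi)\le3k$.

*The valuation.* Interpret each variable $p\in\mathrm{Sub}$ as $X_p$ and argue by induction on $\psi\in\mathrm{Sub}$. The Boolean cases follow from Definition 3.1. The case of $\exists$ is adequacy, and the case of $\mathsf C$ is the description of $H_\psi$. For the distance modalities, one inclusion follows from (L4) and (a), and the other from (b). ∎

## B Proofs for Section 4 (Compact Case)

**Proof of Proposition 4.1.** Let $F$ be closed. Suppose that $x_n\to x$ and that $d(x_n,y_n)\le a$ with $y_n\in F$. By properness, a subsequence of $(y_n)$ converges to some $y\in F$, and $d(x,y)\le a$. Thus $\Diamond_{\le a}$ preserves closed sets, which gives (Cl).

The operator $\Diamond_{\le a}$ also commutes with unions, and open sets are $F_\sigma$. So every $\sigma$-formula denotes an $F_\sigma$ set.

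Suppose that an instance of (Baire) fails. Then the closed set denoted by $\kappa$ has a non-empty relatively open subset $Y$ that is covered by the $\sigma_i$ and in which each $\sigma_i$ has dense complement. An $F_\sigma$ set with dense complement is meagre. As $Y$ is locally compact, this contradicts the Baire category theorem. ∎

**Proof of Proposition 4.2.** Define the *reach* of a $\sigma$-formula by $r(\mathsf C\psi)=r(\mathsf I\psi)=0$, by taking maxima at $\wedge$ and $\vee$, and by $r(\Diamond_{\le a}\sigma)=a+r(\sigma)$. Derivations of the formulas in $\Phi$ use finitely many instances of (Baire). Let $r_0$ bound the reaches of the $\sigma_i$ in these instances, and choose an integer $m>2r_0$ with $m\ge2$.

We define a Kripke frame with layers $0,\dots,m$. Layer $i$ contains a red point $x_i$ and a blue point $y_i$. Layer $0$ has an additional red point $x'$, and layer $m$ has an additional blue point $y'$. For points $u,v$ in layers $i,j$, the relations are as follows:

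- for $\mathsf C$: $i=j$, and $u=v$ or $u\notin\{x',y'\}$;
- for $\Diamond_{<a}$: $|i-j|<a$;
- for $\Diamond_{\le a}$: $|i-j|<a$, or $|i-j|=a$ and $u,v$ have the same colour;
- for $\exists$: the universal relation.

Axioms (A1)–(A5) follow directly from these definitions. For (Cl), suppose that $v$ is reached from $u$ by a $\mathsf C$-step followed by a $\Diamond_{\le a}$-step. Let $j$ be the layer of $v$. Then $v$ is also reached in the opposite order, through the point of $\{x_j,y_j\}$ that has the colour of $u$.

We claim that if $i>r(\sigma)$ and $\sigma$ holds at $x_i$, then $\sigma$ holds at $y_i$. This is clear for $\mathsf C\psi$ and $\mathsf I\psi$, and is preserved by $\wedge$ and $\vee$. Consider a witness in layer $j$ for $\Diamond_{\le a}\sigma'$ at $x_i$. If $|i-j|<a$, it also serves $y_i$. Otherwise it is red and $j>r(\sigma')\ge0$. So it is $x_j$, and by induction $y_j$ serves $y_i$. Symmetrically, if $m-i>r(\sigma)$, truth of $\sigma$ passes from $y_i$ to $x_i$.

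Suppose that an instance of (Baire) with reaches at most $r_0$ fails at a point $u$ of layer $i$. Neither $x'$ nor $y'$ can be a $\mathsf C$-successor of $u$ satisfying $\kappa$, since it would satisfy both $\sigma_j$ and $\neg\sigma_j$ for some $j$. So the $\mathsf C$-successors of $u$ satisfying $\kappa$ are exactly $x_i$ and $y_i$. Each satisfies some $\sigma_j$. As $i>r_0$ or $m-i>r_0$, one $\sigma_j$ holds at both. This contradicts $\mathsf C(\kappa\wedge\neg\sigma_j)$. Hence the frame validates $\mathsf{MT}+(\mathrm{Cl})+\Phi$.

Finally, let $p$ hold only at $x'$ and $p'$ only at $y'$. In layer $1$, the formula $\sigma_1=\Diamond_{\le1}\mathsf Ip$ holds exactly at $x_1$, and $\sigma_2=(\Diamond_{\le1})^{m-1}\mathsf Ip'$ holds exactly at $y_1$. The corresponding instance of (Baire) with $\kappa=\mathsf C\top$ fails there. ∎

**Proof of Lemma 4.3.** We use the existence lemma in the following form. Let $D$ be a diamond. If $D\bigwedge\Delta_0\in\xi$ for every finite $\Delta_0\subseteq\Delta$, then $\xi$ has a $D$-successor containing $\Delta$.

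(1) Let $\psi$ be the conjunction of $\psi_1,\dots,\psi_n\in\eta'$. Then $\mathsf C\Diamond_{\le k}\psi\in\xi$. By (Cl), $\Diamond_{\le k}\mathsf C\psi\in\xi$, and so $\Diamond_{\le k}\bigwedge_i\mathsf C\psi_i\in\xi$. Apply the existence lemma to $\{\mathsf C\psi\mid\psi\in\eta'\}$.

(2) For every $\sigma$-formula $\sigma\in\xi'$, the $\sigma$-formula $\Diamond_{\le k}\sigma$ belongs to $\xi$ and hence to $\eta$. Apply the existence lemma at $\eta$ to the set of $\sigma$-formulas in $\xi'$, which is closed under conjunction.

(3) Every non-empty $\le$-chain $\mathcal C$ of points containing $\kappa$ has an upper bound containing $\kappa$. Indeed, each finite subset of $\{\kappa\}\cup\{\psi\mid\mathsf I\psi\in\eta\text{ for some }\eta\in\mathcal C\}$ is contained in a member of $\mathcal C$. By Zorn's lemma there is $\zeta_0\ge\xi$ containing $\kappa$ such that all members of

$$Z=\{\eta\ge\zeta_0\mid\kappa\in\eta\}$$

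are mutually $\le$-related. It suffices to find $\zeta\in Z$ with $\zeta\sqsubseteq\eta$ for all $\eta\in Z$.

Suppose there is none. Then every $\zeta\in Z$ contains a $\sigma$-formula $\sigma_\zeta$ that some member of $Z$ omits. The members of $Z$ are exactly the maximal consistent extensions of $\Delta=\{\kappa\}\cup\{\psi\mid\mathsf I\psi\in\zeta_0\}$. So $\Delta\cup\{\neg\sigma_\zeta\mid\zeta\in Z\}$ is inconsistent.

Hence there are finitely many of these formulas, $\sigma_1,\dots,\sigma_n$, whose disjunction belongs to every member of $Z$. Every member of $Z$ also contains each $\mathsf C(\kappa\wedge\neg\sigma_i)$. Therefore $\zeta_0$ contains the negation of an instance of (Baire), a contradiction. ∎

**Proof of Proposition 4.4.** For $i\le3N+1$ we have $\mathrm{tp}(\xi)(\psi)\le i$ iff $\delta_i\psi\in\xi$. So $\mathrm{tp}(\xi)$ is a type. We record three further properties.

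- By S4 and (A5), $\xi\le\eta$ implies $\mathrm{tp}(\xi)\preceq\mathrm{tp}(\eta)$.
- By (A4), $\Diamond_{\le k}\delta_i\psi\to\delta_{i+3k}\psi$ is provable when $i+3k\le3N+1$. Since $R_k$ is symmetric by (A2), $\xi\,R_k\,\eta$ implies $\mathrm{tp}(\xi)\sim_k\mathrm{tp}(\eta)$.
- By (A4) and (A5), $\Diamond_{<k}\delta_{3j+1}\psi\to\delta_{3(j+k)-1}\psi$ is provable when $j+k\le N$. By (A2) and (A3), each $\Diamond_{<k}$-successor $\eta$ of $\xi$ therefore satisfies $\xi\,R_k\,\eta$ and $\mathrm{tp}(\xi)\approx_k\mathrm{tp}(\eta)$.

In particular, for each demand $(k,P)$ of $\mathrm{tp}(\xi)$, the point $\xi$ has an $R_k$-successor with type in $P$.

The set $W_\Omega$ is subword-closed by transitivity of $\le$. Its words are monotone, because $\sqsubseteq$-related points are mutually $\le$-related. The set $T_{W_\Omega}=\{\mathrm{tp}(\xi)\mid\xi\in\Omega\}$ is adequate by the choice of $\Omega$.

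Now let $w=\gamma_1\dots\gamma_n$ be witnessed by $\xi_1\le\dots\le\xi_n$.

*(W1).* Each type of $\gamma_n$ is $\mathrm{tp}(\eta)$ for some $\eta\ge\xi_n$. Append $\eta$ to the chain.

*(W2).* Let $\kappa=\mathsf C\bigwedge_{\psi\in c(w)}\mathsf C\psi$, which is equivalent in S4 to $\bigwedge_{\psi\in c(w)}\mathsf C\psi$. For $\eta\ge\xi_n$ we have $c(\mathrm{tp}(\eta))\subseteq c(w)$, with equality iff $\kappa\in\eta$. Take $\zeta\ge\xi_n$ from Lemma 4.3(3) and put

$$\gamma=\big(\mathrm{tp}(\zeta),\{\mathrm{tp}(\eta)\mid\zeta\sqsubseteq\eta\}\big).$$

Then $w\gamma\in W_\Omega$ and $c(w\gamma)=c(w)$. Given $\psi\in c(w)$, choose $\eta\ge\zeta$ containing $\psi$, and let $t=\mathrm{tp}(\eta)$. If $\kappa\in\eta$, then $t$ is a type of $\gamma$. Otherwise $c(t)\subsetneq c(w)$ and $w\gamma t\in W_\Omega$.

*(W3).* Given a demand $(k,P)$ of $\mathrm{tp}(\xi_n)$, choose an $R_k$-successor $\xi_n'$ of $\xi_n$ with type in $P$. Repeated use of Lemma 4.3(1) gives a chain $\xi_1'\le\dots\le\xi_n'$ with $\xi_i\,R_k\,\xi_i'$ for all $i$.

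Write $\gamma_i=(g_i,A_i)$ and put $f_i(g_i)=\mathrm{tp}(\xi_i')$. For each other $t\in A_i$, choose $\eta$ of type $t$ with $\xi_i\sqsubseteq\eta$. Take $\eta'$ from Lemma 4.3(2) and put $f_i(t)=\mathrm{tp}(\eta')$. The letter $\gamma_i'=(f_i(g_i),f_i[A_i])$ occurs at $\xi_i'$, and $f_i$ witnesses $\gamma_i\to_k\gamma_i'$. ∎

**Proof of Lemma 4.5.** For non-empty $u\in W$ we define a finite saturated set $S_u$ by induction on $|c(u)|$. Take $\gamma$ from (W2) and put

$$S_u=\{u,u\gamma\}\cup\bigcup\{S_{u\gamma t}\mid u\gamma t\in W,\ c(t)\subsetneq c(u)\}.$$

Saturation at $u$ and $u\gamma$ is given by (W2), and at the other words by induction. Every word of $S_u$ extends $u$, and all its prefixes that extend $u$ belong to $S_u$. So the union of the $S_u$, over the non-empty prefixes $u$ of a given word, is a saturated tree containing that word. ∎

**Proof of Proposition 4.6.**

*Realizing a tree.* For a tree $S\subseteq W$, let $|S|$ be the set of sequences $(u_i,t_i)_{i\in\mathbb N}$ such that $u_i\in S$, $u_i$ is a prefix of $u_{i+1}$, and $t_i$ is a type of the last letter of $u_i$. This is a closed subset of a countable power of a finite set, so it is compact and metrizable.

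The sequence $(u_i)$ is eventually constant. We call its final value the *node* of the point. If $(t_i)$ is eventually constant, we label the point by its final value. Otherwise we label it by the generic type of the last letter of its node. The *root type* of $S$ is the generic type of its common first letter.

All points sufficiently close to a point with node $u$ have nodes extending $u$. Monotonicity therefore gives (L1) on $|S|$.

Let $v\in S$ extend $u$, and let $t$ be a type of the last letter of $v$. Then each point with node $u$ is a limit of points labelled $t$: keep a long initial segment and continue with $(v,t)$ forever. If $S$ is saturated, this gives (L2) on $|S|$.

*Linking two trees.* A *task* of a saturated tree $S$ consists of a word $u\in S$, a type $t$ of its last letter, and a demand $(k,P)$ of $t$. Given a task, put $w=u$ if $t$ is the generic type of that letter, and $w=ut$ otherwise. By (W1), $w\in W$. Write $w=(g_1,A_1)\dots(g_n,A_n)$, so that $g_n=t$.

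By (W3) there are a word $w'=(g_1',A_1')\dots(g_n',A_n')\in W$ with $g_n'\in P$ and maps $f_j\colon A_j\to A_j'$ witnessing $\to_k$. By Lemma 4.5, choose a saturated tree $S'$ containing $w'$. The root types $g_1$ of $S$ and $g_1'$ of $S'$ satisfy $g_1\sim_kg_1'$.

Let $Y$ be the realization of the tree of non-empty prefixes of $w$. We write its points as $(j_i,t_i)_i$, where $j_i$ is the length of the prefix. Let $v[j]$ denote the prefix of length $j$ of a word $v$. Define $\ell\colon Y\to|S|$ and $\ell'\colon Y\to|S'|$ by

$$\ell(y)_i=\big(u[\min\{j_i,|u|\}],\,t_i\big),\qquad\ell'(y)_i=\begin{cases}(w'[j_i],f_{j_i}(t_i))&\text{if }t_{i+1}=t_i,\\(w'[j_i],g'_{j_i})&\text{otherwise.}\end{cases}$$

Both maps are continuous. Hence the *link* $L=\{(\ell(y),\ell'(y))\mid y\in Y\}$ is compact.

Let $y$ have node $w[j]$ and label $s$. Then $\ell(y)$ has label $s$, and we claim that $\ell'(y)$ has label $f_j(s)$. This is clear if $(t_i)$ is eventually constant. Otherwise $s=g_j$, and $g_j'$ appears infinitely often in $\ell'(y)$. The label of $\ell'(y)$ is then $g_j'=f_j(s)$, whether or not its sequence of types is eventually constant. Thus all pairs in $L$ have $\sim_k$-related labels.

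Every $x\in|S|$ with node $u$ and label $t$ equals $\ell(y)$ for some $y$ with node $w$. If $w=u$, take the same sequence. If $w=ut$, then $t$ is not generic, so $x$ has a constant tail $(u,t)$, which we replace by the constant tail $(w,t)$. In both cases $L$ relates $x$ to a point labelled $g_n'\in P$.

*The space.* Start with countably infinitely many copies of $|S|$ for each saturated tree $S$, and call them *pieces*. For every piece and each of its finitely many tasks, add a fresh piece $|S'|$ together with the link just described. Repeat this for the new pieces, and so on. We obtain countably many pieces, each taking part in finitely many links.

For $r\in T_W$, let $X^r$ be the one-point compactification of the topological sum of the pieces with root type $r$. There are infinitely many such pieces, by Lemma 4.5 applied to the word $r$. Label the added point $\infty_r$ by $r$. Let $X$ be the sum of the finitely many spaces $X^r$. It is compact and metrizable, and its set of labels is $T_W$.

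Let $R_k$ consist of all links for demands with parameter $k$, their converses, and the pairs $(\infty_r,\infty_{r'})$ with $r\sim_kr'$. This relation is symmetric and satisfies (L3).

To see that $R_k$ is closed, it suffices to consider a convergent sequence of pairs taken from pairwise distinct links. Passing to a subsequence, we may assume that the two root types are constant, say $r\sim_kr'$. Both coordinates eventually leave any finite union of pieces. So the limit is $(\infty_r,\infty_{r'})$, which lies in $R_k$.

We have verified (L1), (L2) and (L4) on the pieces, which are open in $X$. It remains to check them at $\infty_r$.

- (L1) holds because every label in $X^r$ is $\succeq r$, by monotonicity.
- (L2) holds because every neighbourhood of $\infty_r$ contains a whole piece of $X^r$. By saturation at its root, this piece meets $X_\psi$ for each $\psi\in c(r)$.
- For (L4), apply (W3) to the one-letter word $r$ and a demand $(k,P)$. This gives $r'\in P\cap T_W$ with $r\sim_kr'$, so $\infty_{r'}$ is a witness.

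Finally, if $st\in W$, then some piece realizes a tree containing $st$. In that piece the constant sequence $(s,s)$ has label $s$ and is a limit of points labelled $t$. ∎

## C Proofs for Section 5 (Compact Connected Case)

**Proof of Lemma 5.1.** Partition $T_{W_\Omega}$ into non-empty sets $T_1$ and $T_2$. There is a Boolean combination $\chi$ of formulas $\delta_i\psi$ such that $\chi\in\xi$ iff $\mathrm{tp}(\xi)\in T_1$. By (Con), some $\xi\in\Omega$ contains $\mathsf C\chi\wedge\mathsf C\neg\chi$. So there is $\eta\ge\xi$ that disagrees with $\xi$ on $\chi$. The word $\mathrm{tp}(\xi)\,\mathrm{tp}(\eta)\in W_\Omega$ gives an edge between $T_1$ and $T_2$. ∎

**Proof of Proposition 5.2.** Fix a compatible metric on $X$. There are finitely many labels. Hence each point $x$ has arbitrarily small open neighbourhoods $U$ such that every label occurring in $U$ occurs in every neighbourhood of $x$. Call $x$ a *centre* of such a set $U$.

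For $n\ge0$, choose a finite cover $\mathcal U_n$ of $X$ by open sets of diameter at most $2^{-n}$, each with a chosen centre. For $U\in\mathcal U_n$, fix $U^*\in\mathcal U_{n+1}$ containing the centre of $U$. We select pairs of equally labelled points as follows.

1. For any two members of $\mathcal U_0$ in which a common label occurs, select a pair with one point in each.
2. For $U\in\mathcal U_n$ and each $U'\in\mathcal U_{n+1}$ meeting $U$, select a pair with one point in $U\cap U'$ and the other in $U\cap U^*$. This is possible because $U\cap U^*$ is a neighbourhood of the centre of $U$.

Let $V\subseteq X$ be a clopen set that separates no selected pair. Say that $V$ *splits* a set if that set meets both $V$ and its complement. By compactness, $V$ splits no member of $\mathcal U_n$ for large $n$.

Suppose that $V$ splits no member of $\mathcal U_{n+1}$, and let $U\in\mathcal U_n$. By (2), every $U'\in\mathcal U_{n+1}$ meeting $U$ lies on the same side as $U^*$. So $V$ does not split $U$. By downward induction, $V$ splits no member of $\mathcal U_0$. By (1), $V$ is then a union of label classes, so it is $\emptyset$ or $X$.

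Enumerate the selections as $(x_i,x_i')_{i\ge1}$. In $X\times[0,1]$, identify $(x_i,1/i)$ with $(x_i',1/i)$ for each $i$. These pairs are disjoint and their diameters tend to $0$. So the resulting equivalence relation is closed, and the quotient $X'$ is compact and metrizable.

A clopen subset of $X'$ pulls back to a set $V\times[0,1]$, where $V$ is clopen and separates no selected pair. Hence $X'$ is connected.

Label each point of $X'$ by the label of the first coordinate of a representative. Let $R_k'$ be the image in $X'\times X'$ of the compact set $\{((x,a),(y,b))\mid x\,R_k\,y\}$. It is closed and symmetric. Condition (L1) follows from the definition of the quotient topology, and (L2) from continuity of the quotient map. Conditions (L3) and (L4), and the set of labels, are inherited from $X$. ∎

## D Proofs for Section 6 (Complexity)

**Proof of Proposition 6.1.** Fix $T'\subseteq T$, and let $W_0$ be the set of monotone words all of whose types lie in $T'$. Let $B_i$ be the set of non-empty words of $W_i$ that violate (W1), (W2) or (W3) with respect to $W_i$. Obtain $W_{i+1}$ from $W_i$ by deleting every word that has a subword in $B_i$.

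Each $W_i$ is subword-closed and, by induction, contains every supported set over $T'$. If $W_{i+1}=W_i$, then $W_i$ is the greatest supported set over $T'$, which we denote by $W(T')$.

If $W$ is a certificate, then $W(T_W)$ contains $W$ and has the same set of types. So it is a certificate, and it is connected if $W$ is. It therefore suffices to compute $W(T')$ for every $T'\subseteq T$ and inspect its words of length at most two.

We represent $W_i$ by the minimal words outside it. For $W_0$ these have length at most two. Choose $n_0>2$, elementary in the input size, that bounds the input size and the numbers of letters and demands.

Suppose that the minimal words outside $W_i$ have length less than $n$, where $n\ge n_0$. Then we can construct a deterministic automaton for $W_i$ in time elementary in $n$. Conditions (W1) and (W2) are Boolean combinations of tests on the last letter and tests $wv\in W_i$ with $|v|\le2$. For each demand, (W3) is recognized by an automaton that guesses the second word letter by letter.

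Hence we can construct a deterministic automaton for the complement of $W_{i+1}$ in time elementary in $n$. A minimal word that it accepts repeats no state along its run, since otherwise a factor could be deleted. So there is a fixed function $G$, as in Fact 2.1, such that the minimal words outside $W_i$ have length less than $G^i(n_0)$ for all $i$.

Whenever $W_{i+1}\ne W_i$, choose a word $w_i\in W_i$ that is minimal outside $W_{i+1}$. For $i<j$ we have $w_j\in W_{i+1}$, so $w_i$ is not a subword of $w_j$. Thus $(w_i)$ is a bad sequence with $|w_i|<G^i(G(n_0))$, and the iteration terminates. The total running time is primitive recursive in $n_0$ and the largest number of iterations. Fact 2.1 gives the claimed bound. ∎

**Proof of Proposition 6.2.** Let a lossy channel system with states $Q$ and messages $M$ be given. By subdividing transitions, we may assume that there are no loops and that any two states are joined by at most one transition, counting both directions.

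We may also assume that $?m$ deletes the shortest prefix of the channel ending in $m$, and that no other losses occur. Such runs are lossy runs. Conversely, every lossy run is matched by a run of this kind whose channel content is, at each step, a superword of the original one.

*The formula.* We use the variables $q\in Q$, $m\in M$, $o_m$ for $m\in M$, $\mathsf{sep}$ and $\mathsf{end}$. Write $\Diamond,\Box$ for $\Diamond_{\le1},\Box_{\le1}$. For words over $M\cup\{\mathsf{sep}\}$ define

$$\langle\epsilon\rangle=\mathsf C\,\mathsf{end},\qquad\langle\ell v\rangle=\mathsf C(\ell\wedge\langle v\rangle).$$

For a transition $\theta$, let $g_\theta=\mathsf Io_m$ if $\theta$ reads $m$, and $g_\theta=\top$ otherwise. Let $z_\theta$ be the word $m\,\mathsf{sep}$ if $\theta$ writes $m$, and the empty word otherwise.

Put $\varphi=q_0\wedge\mathsf{end}\wedge\forall\chi$, where $\chi$ is the conjunction of the following formulas. They are taken for all states and messages, all $\ell\in M\cup\{\mathsf{sep}\}$, and all transitions $\theta$ from $q$ to $q'$.

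1. $\mathsf Cq\to\mathsf Iq$
2. $m\to\mathsf I(\mathsf{sep}\to\mathsf Io_m)$
3. $q\wedge g_\theta\wedge\mathsf{end}\to\Diamond(q'\wedge\langle z_\theta\rangle)$
4. $q\wedge g_\theta\wedge\ell\to\Box(q'\to\ell)$
5. $\neg(q_f\wedge\mathsf{end})$

*A compact model excludes reachability.* In a compact model of $\varphi$, every state denotes a clopen set by (1). We show by induction on $v$ that

$$q\wedge g_\theta\wedge\langle v\rangle\to\Diamond(q'\wedge\langle vz_\theta\rangle)\tag{$*$}$$

holds everywhere. The set $q\wedge g_\theta$ is open, and the right-hand side is closed by (Cl). So it suffices to prove $(*)$ with the outermost $\mathsf C$ of $\langle v\rangle$ removed. For the empty word this is (3). For $v=\ell v'$, the induction hypothesis supplies a point at distance at most $1$ that satisfies $q'\wedge\langle v'z_\theta\rangle$. By (4) this point satisfies $\ell$, and hence $\langle vz_\theta\rangle$.

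For $w\in M^*$, let $\hat w$ be $w$ with $\mathsf{sep}$ inserted after each message. We claim that $q\wedge\langle\hat w\rangle$ holds somewhere, for every reachable configuration $(q,w)$. This is true initially, and $(*)$ handles the transitions that do not read.

Suppose that $\theta$ reads $m$ from $w=umw'$, leaving $w'$. Since $q$ is open, stripping off $\hat u$ gives a point satisfying $q\wedge m\wedge\mathsf C(\mathsf{sep}\wedge\langle\hat w'\rangle)$. By (2), a nearby point satisfies $q\wedge\mathsf Io_m\wedge\langle\hat w'\rangle$. Now $(*)$ applies, which proves the claim.

If $q_f$ were reachable, the claim and the openness of $q_f$ would give a point satisfying $q_f\wedge\mathsf{end}$, contrary to (5).

*Unreachability gives a compact model.* Consider a finite run $\pi$ that ends in $q$, has written $m_1,\dots,m_n$, and has deleted the first $j$ of these messages. Let $K_\pi$ be a copy of the compact space of infinite binary sequences with at most $2n$ ones. The *level* of a point is its number of ones. The points of level at least $i$ form an open set, and each point of level $i<2n$ is a limit of points of level $i+1$.

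On $K_\pi$, exactly the following variables hold:

- $q$ at all levels;
- $m_i$ at level $2i-2$, for $j<i\le n$;
- $\mathsf{sep}$ at the odd levels, and $\mathsf{end}$ at level $2n$;
- $o_m$ at every level strictly above some level where $m$ holds.

If $\pi\theta$ is a run, link each sequence in $K_\pi$ to the same sequence in $K_{\pi\theta}$.

Let $X^q$ be the one-point compactification of the sum of the $K_\pi$ over all runs ending in $q$. The added point $\infty_q$, which may be isolated, satisfies only $q$. Let $X$ be the sum of the $X^q$.

Let $R$ consist of all pairs within a single $X^q$, all links and their converses, and all pairs $(\infty_q,\infty_{q'})$. Each $K_\pi$ takes part in finitely many links. So $R$ is closed, as in the proof of Proposition 4.6.

Choose a compatible metric $e\le1$ that has value $1$ between different $X^q$, and put

$$h(x,y)=\inf_{(x',y')\in R}\big(e(x,x')+e(y,y')\big),\qquad d=e+h.$$

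Within each $X^q$ we have $d=e$. So the triangle inequality for $d(x,z)$ needs checking only when $x$ and $z$ lie in different summands. By symmetry we may assume that the intermediate point $y$ is not in the summand of $x$. Then

$$d(x,z)=1+h(x,z)\le1+h(x,y)+e(y,z)\le d(x,y)+d(y,z).$$

Hence $d$ is a compatible metric, and $d(x,y)\le1$ iff $x\,R\,y$.

Formulas (1) and (2) hold by construction. Formula (5) holds because no run ends in $q_f$.

For (3), let $\pi$ end in $q$. If $g_\theta$ holds at the top level of $K_\pi$, then $\theta$ is enabled after $\pi$. The linked point of $K_{\pi\theta}$ satisfies $q'\wedge\langle z_\theta\rangle$.

For (4), our assumption on the transitions ensures that the only possible $R$-neighbour in $X^{q'}$ of a point of $K_\pi$ is its copy in $K_{\pi\theta}$. This copy retains $\mathsf{sep}$. It also retains a message unless $\theta$ deletes that message, and $g_\theta$ fails at the levels of deleted messages.

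The empty run provides a point satisfying $q_0\wedge\mathsf{end}$. Thus $\varphi$ is satisfiable in a compact metric space iff $q_f$ is unreachable.

*Continua.* Let $u$ be a fresh variable. Obtain $\varphi^u$ from $\varphi$ by recursively replacing each $D\psi$, where $D$ is a diamond, with $D(u\wedge\psi^u)$. Then $u\wedge\forall(\mathsf Cu\to u)\wedge\varphi^u$ is satisfiable in a space iff $\varphi$ is satisfiable in one of its closed subspaces.

Closed subspaces of continua are compact. Conversely, a compact metric space embeds isometrically in a Banach space by the Kuratowski embedding, and its closed convex hull there is a continuum by Mazur's theorem. So the relativized formula is satisfiable in a continuum iff $q_f$ is unreachable. ∎
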